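# k-Center and k-Supplier in Partially Dynamic Graphs: Optimal Ratios and Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known algorithm for $k$-center on a graph undergoing edge insertions has ratio $4+\varepsilon$ and amortized update time $k\,n^{o(1)}$. We obtain ratio $3+\varepsilon$ with update time $n^{o(1)}$ for every $k$. This algorithm also solves $k$-supplier, for which both its ratio and its time are essentially optimal. For $k$-center we also reach the optimal ratio $2+\varepsilon$, with update time $k^3n^{o(1)}$ under insertions and $n^{o(1)}$ under deletions.

## 1. Introduction

Let $G$ be an undirected graph on a fixed set $V$ of $n$ vertices, with integer edge lengths in $[1,\ell]$, where $\ell=n^{O(1)}$. In **$k$-supplier** we are given clients $C\subseteq V$, facilities $F\subseteq V$ and $1\le k\le n$. We seek $S\subseteq F$ with $|S|\le k$ minimizing the radius $\max_{v\in C}d(v,S)$. The optimal radius is OPT. The case $C=F=V$ is **$k$-center**. Ratios below 2 for $k$-center [HN79] and below 3 for $k$-supplier [HS86] are NP-hard.

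We maintain $S$ explicitly while edges are only inserted (*incremental*) or only deleted (*decremental*). Let $m=n^{O(1)}$ be the number of edges ever present, and put $M=n+2m$. Fix $\varepsilon\in(0,1)$. The notation $\hat O$ hides factors $n^{o(1)}$. "Whp" means with probability $1-n^{-c}$ for any desired constant $c$.

### Previous results

Statically, $k$-center can be 2-approximated in near-linear time [Tho05], and $(2+\varepsilon)$-approximated deterministically in near-linear time [FNRS26].

The best dynamic results I know of are due to Cruciani, Forster, Goranci, Nazari and Skarlatos [CFGNS24]. With total time $\hat O(kM)$, they obtain ratio $2+\varepsilon$ decrementally (deterministic) and ratio $4+\varepsilon$ incrementally (against an oblivious adversary). For an incremental ratio below 4, the published options are recomputation after every update or their fully dynamic algorithm. The latter takes $O(kn^{1.529})$ time per update on unweighted graphs and $O(kn^{1.823})$ on weighted graphs.

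For the related incremental $k$-median and $k$-means problems, [CFS26] obtain time independent of $k$ only by allowing $k\cdot\mathrm{polylog}\,n$ centers. I know of no earlier result for $k$-supplier under edge updates.

This leaves two questions. Can the optimal static ratios be maintained efficiently under insertions? Is the factor $k$ in the time necessary?

### New results

**Theorem 1.** Incremental $k$-supplier, and hence $k$-center, has a $(3+\varepsilon)$-approximation with total time $\hat O(M)$.

**Theorem 2.** Incremental $k$-center has a $(2+\varepsilon)$-approximation with total time $\hat O(k^3M)$. For fixed $\delta\in(0,1]$, radius $(2+\varepsilon)\mathrm{OPT}$ can also be maintained with $(1+\delta)k$ centers in total time $\hat O(M)$.

Both theorems hold whp, even against an adaptive adversary who sees the maintained solution.

**Theorem 3.** Decremental $k$-center has a $(2+\varepsilon)$-approximation that is always correct and whp takes total time $\hat O(M)$ against an oblivious adversary.

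| Problem | Previous ratio, time | New ratio, time |
|---|---|---|
| Incremental $k$-center | $4+\varepsilon$, $\hat O(kM)$ | $3+\varepsilon$, $\hat O(M)$; or $2+\varepsilon$, $\hat O(k^3M)$ |
| Incremental $k$-supplier | none | $3+\varepsilon$, $\hat O(M)$ |
| Decremental $k$-center | $2+\varepsilon$, $\hat O(kM)$, deterministic | $2+\varepsilon$, $\hat O(M)$, randomized |

Up to $\varepsilon$ and $n^{o(1)}$ factors, this settles incremental $k$-supplier and randomized decremental $k$-center for all $k$. It settles incremental $k$-center for $k=n^{o(1)}$. For larger $k$, I do not know whether the factor $k^3$ in Theorem 2 can be removed or reduced to $k$.

### The idea

Our starting point is the incremental diameter algorithm of Ancona, Henzinger, Roditty, Vassilevska Williams and Wein [AHRVW19]. It draws a random witness from a set that can only shrink, and runs shortest paths from that witness. To invalidate the witness, an oblivious adversary must typically destroy a constant fraction of the set. So only logarithmically many witnesses are needed.

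The usual witness for $k$-center consists of $k+1$ mutually distant vertices. The candidates for each depend on the earlier ones, so nesting this argument gives a bound exponential in $k$.

We instead sample witnesses from a shrinking *weight function*, and ask only that no ball contain a $1/k$ fraction of them. Each time this certificate fails, a single potential decreases. This determines the number of centers up to a factor $1+\delta$ (Section 4). Sections 5 and 6 remove the excess centers in two different ways.

Several ingredients are known. Thresholding and separated sets come from [HS86]. Reweighting for covering problems goes back to [Cla95, PST95], and was applied to explicitly given dynamic linear programs in [BKS23]. Our constraint matrix is too large to write down. Cutting off large balls with a random sample follows [TZ05].

## 2. Preliminaries

We use two shortest-path (SSSP) results.

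**Fact A** [Liu25, Theorem 1]. For fixed $\varepsilon>0$, there is a deterministic algorithm for incremental directed graphs that explicitly maintains estimates $d(s,v)\le\tilde d(v)\le(1+\varepsilon)d(s,v)$ for all $v$. Its total time is $m^{1+o(1)}\log\ell$.

**Fact B** [BPS21]. The same holds for decremental undirected graphs.

Both extend to a set of sources: attach a super-source by unit-length edges, use accuracy $\varepsilon/2$, subtract 1, and give the sources estimate 0. In Fact A, sources may be added over time, and running minima make the estimates nonincreasing. Unknown sizes, including $M$, are handled by restarting whenever the size doubles.

Write $B(v,x)=\{z:d(v,z)\le x\}$ and $\mathrm{vol}(Z)=\sum_{z\in Z}(1+\deg z)\le M$. Throughout, $c$ is a sufficiently large constant. Arithmetic on weights is counted at unit cost.

An **$\alpha$-threshold procedure** for a radius $r$ starts on the current graph and processes insertions. It may stop and return a solution of radius at most $\alpha r$. Whenever it finishes its initialization or an update without stopping, $\mathrm{OPT}>r$ must hold.

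**Lemma 1.** Suppose an $\alpha$-threshold procedure is whp correct and takes time $T$ on every fixed insertion sequence. Then an $\alpha(1+\varepsilon)$-approximation can whp be maintained against an adaptive adversary in time $O(T\log n)$.

*Proof.* Let $r_i=n\ell/(1+\varepsilon)^i$. Run the procedure for $r_0$. Until it stops, $\mathrm{OPT}=\infty$.

When the run for $r_i$ stops, display its solution and start a run for $r_{i+1}$ with fresh randomness. During that run the displayed radius is at most $\alpha r_i<\alpha(1+\varepsilon)\mathrm{OPT}$. Once $\alpha r_i<1$, the radius is 0 and we are done. So there are $O(\log n)$ runs.

The displayed solution does not change during a run. Condition on the earlier history and the adversary's randomness. The run then receives a prefix of one fixed sequence: the one the adversary would produce if the display never changed again. ∎

In Sections 3–6 we fix $r$ and the insertion sequence, and set
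$$R=(1+\varepsilon)^2r,\qquad L=2(1+\varepsilon)R.$$
A set is **separated** if its pairwise distances exceed $2R$. The theorems follow after rescaling $\varepsilon$.

## 3. Tools

Let $f(z)$ be a nearest facility to $z$. One Dijkstra computation finds all $f(z)$ when they are needed. Define
$$\rho(v,z)=d(v,z)+d(z,F),\qquad K(v,x)=\{z:\rho(v,z)\le x\}.$$
The set $K(v,x)$ grows over time and contains every facility within distance $x$ of $v$. Also,
$$z\in K(v,x)\ \Longrightarrow\ d(v,z)\le x\ \text{ and }\ d(v,f(z))\le x.\tag{1}$$
For $k$-center, $K(v,x)=B(v,x)$.

We run one global SSSP from $F$ and round its nonzero estimates up to powers of $1+\varepsilon$. This gives values $\phi(z)$ with $d(z,F)\le\phi(z)\le(1+\varepsilon)^2d(z,F)$. Each changes $O(\log n)$ times.

**Lemma 2 (trackers).** Given a client $v$ and a cap $\Lambda\le\infty$, a deterministic *tracker* maintains a growing set $T(v)\subseteq K(v,R)$ and reports its elements one at a time. It satisfies the following.

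* (a) It may *overflow* and halt, but only if $\mathrm{vol}(K(v,R))>\Lambda$.
* (b) If it is up to date and has not overflowed, then $K(v,r)\subseteq T(v)$.
* (c) Its total time up to any moment is $\hat O(1+\min\{\Lambda,\mathrm{vol}(T(v))\})$.

*Proof.* Let $H$ consist of $v$ and all edges incident to $T(v)$. Run Fact A from $v$ on $H$, with estimates $\tilde d$. Add $z$ to $T(v)$ when $\tilde d(z)+\phi(z)\le R$, which implies $z\in K(v,R)$. If a new vertex or edge would raise $\mathrm{vol}(T(v))$ above $\Lambda$, overflow instead. This gives (a).

For (b), let $\rho(v,z)\le r$. By the triangle inequality, every $y$ on a shortest $v$–$z$ path has $\rho(v,y)\le r$. Suppose some such $y$ is outside $T(v)$, and take the first one. The path up to $y$ lies in $H$, so $\tilde d(y)+\phi(y)\le(1+\varepsilon)^2r=R$. Then $y$ would have been added.

For (c), note that $H$ has at most $\mathrm{vol}(T(v))$ edges. Each vertex keeps lists of the running trackers that have it in $T$ or in $H$. A tracker is therefore notified only of insertions incident to $T(v)$ and of changes of $\phi$ on $H$. ∎

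For an integer $a\ge1$, an **$a$-sample** consists of $a$ independent vertices, each drawn with probability proportional to $1+\deg$. Put $\Lambda_a=cM\ln n/a$. A 0-sample is empty, and $\Lambda_0=\infty$.

**Lemma 3.** Whp, an $a$-sample meets each of any $n^{O(1)}$ fixed sets of volume greater than $\Lambda_a$.

*Proof.* For $a=0$ there are no such sets. Otherwise each is missed with probability at most $e^{-a\Lambda_a/M}=n^{-c}$. ∎

**Lemma 4** (cf. [FNRS26]). Given $U\subseteq V$, in time $\hat O(M)$ we can find a separated set $\mathrm{net}(U)\subseteq U$ such that every vertex of $U$ is within $L$ of it.

*Proof.* Scan $U$, using Fact A with a growing source set. Make a vertex a source if its estimate exceeds $L$. Its distance to the earlier sources then exceeds $L/(1+\varepsilon)=2R$. ∎

**Weights.** Let $U$ be a set of clients that can only shrink. Each member starts with weight $w(v)=1$, and its weight becomes 0 if it leaves $U$. Let $W$ be the total weight.

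The operation $\mathrm{Discount}(Y,\eta)$ multiplies $w(v)$ by $e^{-\eta}$ for every $v$ with $d(v,Y)\le R$ in the current graph. It takes one Dijkstra computation. Its *cost* is $\eta|Y|$, and $X$ denotes the total cost so far.

**Lemma 5 (potential).** If $U$ currently has a separated subset of size at least $q>0$, then $\ln W+X/q\ge0$.

*Proof.* Let $Q$ be that subset. It was also separated at all earlier times, so $\mathrm{Discount}(Y,\eta)$ affected at most $|Y|$ of its members. Hence $\prod_{v\in Q}w(v)\ge e^{-X}$. Some member therefore has weight at least $e^{-X/q}$. ∎

## 4. Monitoring the number of centers

**Lemma 6 (monitor).** Fix $\delta\in(0,1]$ and an integer $0\le\kappa\le2n$. Let $U_t$ be a shrinking set of clients, indexed by the time $t$. Its deletions are fixed in advance and reported online. There is a procedure with total time $\hat O(M)$ that may stop at some time and satisfies the following.

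* (a) If it finishes time $t$ without stopping, then no $\kappa$ facilities cover $U_t$ within distance $r$.
* (b) Whp, if it stops at time $t$, then every separated subset of $U_t$ has size at most $(1+\delta)\kappa$.

*Proof.* Stop whenever $U_t$ is empty. For $\kappa=0$ nothing else is needed. For $\kappa\ge1$, set
$$\beta=\delta/10,\quad N=\lceil c\beta^{-4}\kappa\ln n\rceil,\quad a=\lfloor\beta^2\kappa\rfloor,\quad\theta=(1-\beta)N/\kappa.$$
Maintain weights on $U_t$. Run $\lfloor\beta^{-3}\ln n\rfloor+1$ rounds and then stop. Several rounds may fall within one update.

**A round.** Draw $N$ independent *witnesses* from the distribution $p=w/W$. Start a tracker with cap $\Lambda_a$ for each, and let $P=\emptyset$. Witnesses die through the following events, which are processed one at a time.

1. A witness leaves $U_t$.
2. A witness's tracker overflows.
3. A vertex $z$ lies in the trackers of at least $\theta$ live witnesses. All of these die, and $z$ is added to $P$.

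Trackers of dead witnesses are halted. The round ends as soon as at least $\beta N$ witnesses are dead. We then draw a fresh $a$-sample $A$, put $Y=P\cup A$, and apply $\mathrm{Discount}(Y,\beta)$.

**Proof of (a).** Suppose all events have been processed and the round continues. More than $(1-\beta)N=\kappa\theta$ witnesses are live, and they all lie in $U_t$. By Lemma 2(b), each facility is within $r$ of fewer than $\theta$ of them. So $\kappa$ facilities cannot cover them all.

**Proof of (b).** Consider a round that ends at time $t$ with $\mu N$ dead witnesses, where $\beta\le\mu\le1$. Each vertex of $P$ killed at least $\theta$ witnesses, so
$$|Y|\le\frac{\mu\kappa}{1-\beta}+\beta^2\kappa\le(1+3\beta)\mu\kappa\le2\kappa.\tag{2}$$
Define
$$Z_{t,Y}=\{v: v\notin U_t\ \text{ or }\ d_t(v,Y)\le R\}.$$
Whp this set contains every dead witness. This is immediate for event 1 and follows from (1) for event 3. For event 2 it follows from Lemma 2(a), Lemma 3 and (1).

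Condition on the history before the round. The sets $Z_{t,Y}$ with $|Y|\le2\kappa$ form a fixed family of size at most $(m+1)(n+1)^{2\kappa}$. By Hoeffding's inequality, the fraction of witnesses in a fixed set $Z$ exceeds $p(Z)+\beta^2$ with probability at most $e^{-2N\beta^4}\le n^{-2c\kappa}$. A union bound shows that whp
$$p(Z_{t,Y})\ge\mu-\beta^2\ge(1-\beta)\mu.$$

Over the round, every weight in $Z_{t,Y}$ is multiplied by at most $e^{-\beta}$. Thus $\ln W$ falls by at least
$$(1-e^{-\beta})(1-\beta)\mu\ge\beta\mu(1-2\beta).$$
Put $q=(1+\delta)\kappa$. By (2), $X/q$ rises by at most
$$\beta\mu\,\frac{1+3\beta}{1+10\beta}\le\beta\mu(1-3.5\beta).$$
So $\ln W+X/q$ falls by at least $1.5\beta^2\mu\ge\beta^3$ per round. It starts at no more than $\ln n$, so it is negative after the last round. Lemma 5 gives (b).

**Time.** A round costs $\hat O(M+N+N\min\{\Lambda_a,M\})$. If $a\ge1$, then $a\ge\beta^2\kappa/2$, so $N\Lambda_a=O(M\log^2n)$. If $a=0$, then $\kappa<\beta^{-2}$, so $N=O(\log n)$. There are $O(\log n)$ rounds. ∎

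**Second statement of Theorem 2.** Run the monitor with $U_t=V$ and $\kappa=k$. When it stops, return $\mathrm{net}(V)$. This set has radius at most $L$ and whp at most $(1+\delta)k$ vertices. Apply Lemma 1. ∎

## 5. Proof of Theorem 1

We give a threshold procedure that returns radius $L+R=(3+O(\varepsilon))r$. The plan is to halve the number $\Delta$ of excess centers repeatedly. All but $O(\Delta)$ centers will be certified directly, so the monitor needs only constant precision on the rest.

First wait until $\phi(v)\le R$ for every client $v$. Until then, some client has no facility within $r$, so $\mathrm{OPT}>r$. From then on, $d(v,f(v))\le R$ for every client.

### Stages

A stage starts with a set $I\subseteq C$ of *anchors* such that every client is within $L$ of $I$. Initially $I=C$. It suffices to find $k$ facilities that cover $I$ within $R$.

If $|I|\le k$, return $f(I)$. Otherwise let $\Delta=|I|-k$, and start a tracker with cap $\Lambda_\Delta$ from each anchor. Anchors start out *live* and *retire* through two kinds of events, processed one at a time.

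* An anchor whose tracker overflows retires.
* If the trackers of two live anchors come to share a vertex $z$, both anchors retire. They form a *pair* with meeting point $z$.

Trackers of retired anchors are halted. The procedure returns a solution in either of two cases.

1. **There are $\Delta$ pairs.** Return $f(z)$ for each of the $\Delta$ meeting points, and $f(v)$ for each unpaired anchor $v$.
2. **$2\Delta$ anchors have overflowed.** Draw a fresh $\Delta$-sample $A$. Return $f(z)$ for each $z\in A$ that can reach a facility, and $f(v)$ for each anchor $v$ that did not overflow.

In both cases we return at most $\Delta+(|I|-2\Delta)=k$ facilities. In case 1 they cover $I$ within $R$, by (1). In case 2 they do so whp, by Lemma 2(a), Lemma 3 and (1).

As long as neither case occurs, we have:

> **(∗)** Fewer than $4\Delta$ anchors are retired, and the trackers of the live anchors are pairwise disjoint.

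### Attempts

Within a stage we make a sequence of *attempts*. Put $h=\lfloor\Delta/4\rfloor$. At the start of an attempt, let $J$ be the set of live anchors, and set
$$\kappa=k-|J|+h.$$
The set $J$ stays fixed during the attempt. By (∗), $|J|>k-3\Delta$, so $\kappa<4\Delta$. Also $\kappa\le2n$.

Run SSSP from $J$, and let $U_t$ be the set of clients whose estimate exceeds $L$. Clients in $U_t$ are more than $2R$ from $J$, and all other clients are within $L$ of $J$. The set $U_t$ shrinks. Since the SSSP algorithm is deterministic, the evolution of $U_t$ is fixed once the attempt starts. If $\kappa\ge0$, run a fresh monitor on $U_t$ with $\delta=1/16$.

After each insertion, first bring the anchors' trackers up to date. If more than $h$ members of $J$ have now retired, abandon the attempt and start a new one. Otherwise update $U_t$ and the monitor. If the monitor stops, start a new stage with
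$$I'=J\cup\mathrm{net}(U_t).$$

### Correctness

Suppose an update has been fully processed and nothing has been returned. We show that $\mathrm{OPT}>r$. Assume instead that a set $S$ of at most $k$ facilities covers $C$ within $r$.

At least $|J|-h=k-\kappa$ members of $J$ are live. Each has a facility of $S$ within $r$, and that facility lies in its tracker. By (∗), these facilities are distinct. If $\kappa<0$, this already contradicts $|S|\le k$.

None of these facilities covers a client of $U_t$, because such a client would be within $2r$ of $J$. Hence the remaining facilities, at most $\kappa$ of them, cover $U_t$. This contradicts Lemma 6(a).

### Running time

Every client is within $L$ of $I'$, so $I'$ is a valid anchor set. By Lemma 6(b), whp
$$|I'|\le|J|+\kappa+\kappa/16=k+h+\kappa/16<k+\Delta/2.$$
So there are $O(\log n)$ stages.

Each abandoned attempt accounts for at least $h+1>\Delta/4$ new retirements. By (∗), a stage has at most 17 attempts, and each takes time $\hat O(M)$.

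It remains to bound the anchors' trackers in one stage. Those still live at the end are disjoint, so their total volume is at most $M$. The $O(\Delta)$ retired ones cost $\hat O(\Lambda_\Delta)$ each, which is $\hat O(M)$ in total.

The procedure therefore takes time $\hat O(M)$, and Lemma 1 proves Theorem 1. ∎

## 6. Proof of Theorem 2

Now $C=F=V$, so $\phi=0$ and trackers approximate ordinary balls. Put $q=k+1$, keep weights on $U=V$, and let
$$\Psi=\ln W+X/q.$$

We describe an *epoch* that whp has three properties:

* it takes time $\hat O(k^2M)$;
* it certifies $\mathrm{OPT}>r$ for as long as it lasts;
* if it ends, it has decreased $\Psi$ by at least $1/(7q)$.

After $\lfloor7q\ln n\rfloor+1$ epochs, $\Psi<0$. By Lemma 5, $\mathrm{net}(V)$ then has at most $k$ vertices, and we return it. Its radius is at most $L=2(1+\varepsilon)^3r$. Together with Lemma 1, this proves the theorem.

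The epoch needs relative precision about $1/k$. To avoid resampling after each discount, it records weight losses by negative witnesses.

### Consistent trackers

Suppose the epoch starts at time $t_0$. Let $T_t(v)$ be the set that an uncapped tracker of $v$, started at $t_0$, holds after time $t$. This is a deterministic function of $v$, $t_0$ and the insertion sequence.

A tracker launched after $t_0$ can reproduce exactly these sets by replaying the history. Edges carry time stamps, and edges incident to $T(v)$ that have not yet arrived in simulated time wait in a heap. Only edges incident to $T(v)$ are touched, so Lemma 2(c) still holds.

Define $Z_t(u)=\{v:u\in T_t(v)\}$. These are at most $n(m+1)$ sets, all fixed once $t_0$ is fixed. At time $t$,
$$B(u,r)\subseteq Z_t(u)\subseteq B(u,R).\tag{3}$$

### An epoch

Let $\eta=1/(4q)$ and $N=\lceil cq^3\ln n\rceil$. Within the epoch, measure weights in units such that the starting weights $w_0$ sum to $N$. The choice of units does not affect changes in $\Psi$.

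To *issue the amount $x$ at $v$*, create $\lfloor x\rfloor$ tokens at $v$, and one more with probability $x-\lfloor x\rfloor$. Each token runs its own consistent tracker from $v$.

At the start, issue the amount $w_0(v)$ in *positive* tokens at each $v$. For every vertex $u$, consider the tokens whose trackers contain $u$. Let $g(u)$ be their number. Let $s(u)$ be the number of positive ones minus the number of negative ones. Keep the values $s(u)$ in a heap, and apply these rules.

* **Overload.** As soon as some $g(u)\ge10N/q$, undo this epoch's discounts, restoring both $w$ and $X$. Apply $\mathrm{Discount}(\{u\},1)$ and end the epoch.
* **Step.** If all trackers are up to date and some $s(u)\ge(1+3\eta)W/q$, apply $\mathrm{Discount}(\{u\},\eta)$. If now $W<N/2$, end the epoch. Otherwise, at each $v$, issue the weight that $v$ just lost in *negative* tokens.

When all trackers are up to date and neither rule applies, wait for the next insertion.

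### Concentration

Fix one of the sets $Z=Z_t(u)$, and write $w_0(Z)=bN/q$. The total amount issued in $Z$, counting both signs as positive, is at most $2bN/q$.

Each amount is determined before its coin is tossed. So the number of tokens in $Z$ minus the amount issued in $Z$ is a martingale, both for the signed and for the unsigned count. Its increments have absolute value at most 1, and its conditional variances sum to at most $2bN/q$.

Freedman's inequality [Fre75] says that such a martingale, with variance sum at most $\sigma^2$, ever reaches absolute value $\lambda$ with probability at most $2\exp(-\lambda^2/(2\sigma^2+2\lambda/3))$. Hence whp, for all the sets $Z$ and at all moments, both deviations are at most
$$O\Big(\sqrt{(bN/q)\ln n}+\ln n\Big)\le\frac{(\sqrt b+1)N}{100q^2},\tag{4}$$
provided $c$ is large enough. We draw two consequences for $Z=Z_t(u)$, where $t$ is the current time.

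**(i)** Suppose $u$ overloads. Every token counted by $g(u)$ lies in $Z$, so (4) gives $10\le2b+(\sqrt b+1)/100$. Hence $b\ge4$.

**(ii)** Suppose the trackers are up to date and there is no overload. The amount issued in $Z$ is at least $bN/q$, so $b-(\sqrt b+1)/100<10$. Hence $b<11$. The signed amount issued in $Z$ equals the current weight $w(Z)$. Since $W\ge N/2$, (4) gives
$$|s(u)-w(Z)|\le\frac{N}{8q^2}\le\frac{\eta W}{q}.\tag{5}$$

### Certificate

While the algorithm waits, (3) and (5) show that every vertex $u$ has
$$w(B(u,r))<\frac{(1+4\eta)W}{q}=\frac{(q+1)W}{q^2}<\frac Wk.$$
So $k$ balls of radius $r$ cannot cover $V$, and $\mathrm{OPT}>r$.

### Progress

Suppose the epoch ends by an overload at $u$. By (i) and (3), $B(u,R)$ holds at least a $4/q$ fraction of the restored weight. So $\ln W$ falls by at least $4(1-1/e)/q>2/q$, while $X/q$ rises by $1/q$. Thus $\Psi$ falls by more than $1/q$.

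Now consider a step at $u$. By (3) and (5), $w(B(u,R))\ge(1+2\eta)W/q$. So $\ln W$ falls by some amount
$$y\ge\frac{(1-e^{-\eta})(1+2\eta)}q\ge\frac{\eta(1-\eta/2)(1+2\eta)}q\ge\frac{\eta(1+\eta)}q.\tag{6}$$
The step decreases $\Psi$ by
$$y-\frac\eta q\ \ge\ y-\frac{y}{1+\eta}\ =\ \frac{y}{4q+1}.$$
If the epoch ends because $W<N/2$, the values $y$ sum to more than $\ln2$. Then $\Psi$ has fallen by at least $\ln2/(4q+1)\ge1/(7q)$.

### Time

By (6), an epoch has $O(q^2)$ steps. Each uses one Dijkstra computation and one pass over the vertices. The epoch creates $O(N+q^2n)=\hat O(k^2n)$ tokens.

By the overload rule, no vertex is ever in more than $\lceil10N/q\rceil$ trackers. The trackers therefore have total volume $O(MN/q)=O(k^2M\log n)$. By Lemma 2(c), the epoch takes time $\hat O(k^2M)$. ∎

## 7. Proof of Theorem 3

Under deletions we use the halving scheme of Section 5 with unused centers in place of excess ones. In this section, volumes and $a$-samples refer to degrees in the initial graph.

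For a radius $r$, we give a procedure that maintains at most $k$ centers of radius at most $2(1+\varepsilon)r$, until it finds $k+1$ vertices at pairwise distance greater than $2r$. At that point it *fails*, and $\mathrm{OPT}>r$ holds from then on.

Start with $r=1/8$, for which the maintained radius is 0. After each failure, multiply $r$ by $1+\varepsilon$ and restart. A failure at $r\ge n\ell$ means $\mathrm{OPT}=\infty$. This gives ratio $2(1+\varepsilon)^2$ with $O(\log n)$ runs.

### The procedure

As in [CFGNS24], keep a growing set $I$ of anchors, initially empty. We add anchors in phases.

At the start of a phase, let $\Delta=k-|I|$ and $a=\lfloor\Delta/2\rfloor$. Discard the previous phase's sample and data structures. Draw a fresh $a$-sample $A$, and start one decremental SSSP (Fact B) from the current set $I\cup A$.

A vertex is *covered* if some SSSP structure of this phase gives it an estimate of at most $2(1+\varepsilon)r$. A counter at each vertex maintains this information. Whenever an uncovered vertex $v$ exists, do the following.

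1. Add $v$ to $I$.
2. If $|I|=k+1$, fail. Otherwise, if $|I|+a>k$, start a new phase.
3. If neither happened, find $B(v,2r)$ by a truncated Dijkstra search. Start a *local* decremental SSSP from $v$ on the subgraph induced by this ball.

The maintained solution is $I\cup A$.

### Correctness

After each update every vertex is covered, and $|I\cup A|\le k$. No estimate is smaller than the true distance, so the radius is at most $2(1+\varepsilon)r$.

We claim that an uncovered vertex $v$ is more than $2r$ from $I\cup A$. For the sources of the phase's first SSSP, this follows from the approximation guarantee. Let $u$ be an anchor added later in the phase, and suppose $d(u,v)\le2r$. Distances only increase, so a current shortest $u$–$v$ path lies inside the ball computed when $u$ was added. Then $u$'s local structure covers $v$, a contradiction.

Hence the anchors stay at pairwise distance greater than $2r$, and every failure is justified.

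### Time

A phase that ends without failure has $|I|=k-a+1$. The next value of $\Delta$ is $a-1<\Delta/2$, so there are $O(\log n)$ phases.

The deletion sequence is fixed. By Lemma 3, whp $A$ meets every ball $B(v,2r)$ of volume greater than $\Lambda_a$, at every time. By the claim, the ball of a new anchor misses $A$. Its volume is therefore at most $\min\{\Lambda_a,M\}$.

A phase builds at most $\Delta-a\le a+1$ local structures. Their total size is at most
$$(a+1)\min\{\Lambda_a,M\}=O(M\log n).$$
Each deletion is passed only to the structures that contain the deleted edge. So a phase takes time $\hat O(M)$, which proves Theorem 3. ∎
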